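\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\cov}{cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Shat}{\widehat{\Sigma}}
\newcommand{\Sh}{\hat{S}}
\newcommand{\bh}{\hat{\beta}}
\newcommand{\toD}{\xrightarrow{\mathrm{D}}}

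\title{A Short Proof of the Asymptotic Pivot for HSIC-Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A test that follows a data-driven choice of features has to take this choice into account. For HSIC-Lasso, Freidling, Poignard, Climente-Gonz\'alez and Yamada use a truncated Gaussian statistic, and their main theorem states that it is asymptotically uniform given the selection. We give a short, self-contained proof built on a single integral of the selection indicator along a line. A substitution in this integral gives uniformity, and dominated convergence gives the passage to the limit. The proof needs no analysis of the truncation points and no independence assumption on the covariance estimator. We also identify the exact non-degeneracy condition under which the theorem holds.
\end{abstract}

\section{Introduction}
When the same observations are used to choose a model and to test its parameters, classical p-values are in general invalid. Post-selection inference (PSI) can restore validity by conditioning on the outcome of the selection. For a Gaussian response and a polyhedral selection event, \citet{lee} and \citet{ttlt} showed that a truncated Gaussian distribution function yields an exact pivot.

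Several works remove the Gaussian assumption. \citet{tian17} allow the dimension to grow under regularity conditions, whereas \citet{trtw} and \citet{markovic} fix the dimension and use the continuous mapping theorem. Uniform results with estimated covariance were obtained by \citet{arp} for moment inequalities and by \citet{hoshino} for quadratic selection rules. \citet{source} adapted the argument of \citet{trtw} to HSIC-Lasso \citep{hsic_lasso}, a feature selection method based on the Hilbert-Schmidt independence criterion (HSIC). In their Theorem~9, the constraints, the target and the covariance are all estimated.

The proofs closest to ours are those of \citet{trtw}, \citet{markovic} and \citet{source}, and they share three ingredients. They establish weak convergence of the multivariate law of the data conditional on selection, they use continuity of the pivot, and they import the exact Gaussian theorem. Continuity is the delicate part. The truncation points are a maximum and a minimum of ratios, over index sets that jump when a denominator changes sign. \citet{markovic}, whose constraint matrix is fixed, invoke continuity in their proof. \citet{source} examine two exceptional sets, one where the index sets jump and one where the truncation points coincide.

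In this note, we work with the selection indicator instead of the truncation points. An affine function that is non-zero at the observation vanishes at most once on any line through it, and an integral along the line ignores that point. Our contributions are the following. First, this observation gives a proof of the asymptotic pivot in under a page, with the exact Gaussian case included. Second, we show that our non-degeneracy condition cannot be weakened. Third, for completeness, we derive the selection event of HSIC-Lasso and apply the pivot to it.

The tools are standard. The Gaussian decomposition and the probability integral transform are used as in \citet{lee}, and the recourse to continuous mapping follows \citet{trtw}. Viewing a selective pivot as a conditional probability, that is, as a ratio of integrals, is also familiar; see \citet{fithian}, \citet{markovic} and \citet{tian18}. Our point is that this one representation delivers the whole theorem.

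\section{Background}
This section defines the statistic and the selection procedure. Inequalities between vectors, strict or not, hold entry by entry. We write $\e_j$ for the $j$-th unit vector, and $\Phi$ and $\varphi$ for the distribution function and density of $\N(0,1)$.

\subsection{PSI with Truncated Gaussians}
Fix $\mu\in\R^p$. An observation $h\in\R^p$ is selected if $Ah\le b$, where $A\in\R^{k\times p}$ and $b\in\R^k$. The inference target is $\eta^T\mu$, and $\Sigma\in\R^{p\times p}$ plays the role of the covariance. We collect these inputs in $\gamma=(h,\eta,A,b,\Sigma)$.

\begin{definition}[\citealp{lee}]\label{def:T}
Suppose $\sigma^2:=\eta^T\Sigma\eta>0$, and set $C=\Sigma\eta/\sigma^2$ and $z=h-C\eta^Th$. The \emph{truncation points} are
\[
\V^-=\max_{j:(AC)_j<0}\frac{b_j-(Az)_j}{(AC)_j},\qquad
\V^+=\min_{j:(AC)_j>0}\frac{b_j-(Az)_j}{(AC)_j},
\]
with $\max\emptyset=-\infty$ and $\min\emptyset=\infty$. The \emph{truncated Gaussian statistic} is
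\[
T(\gamma)=F^{[\V^-,\V^+]}_{\eta^T\mu,\,\sigma^2}(\eta^Th)
=\frac{\Phi\big(\frac{\eta^Th-\eta^T\mu}{\sigma}\big)-\Phi\big(\frac{\V^--\eta^T\mu}{\sigma}\big)}
{\Phi\big(\frac{\V^+-\eta^T\mu}{\sigma}\big)-\Phi\big(\frac{\V^--\eta^T\mu}{\sigma}\big)}.
\]
Wherever this expression is undefined, we set $T(\gamma)=0$.
\end{definition}

\subsection{Feature Selection with HSIC-Lasso}
In HSIC-Lasso, the vector $h$ contains estimates of the dependence between each feature and the response, and a matrix $M$ contains estimates of the dependence among the features. The form of these estimators plays no role here.

\begin{definition}[\citealp{source}]\label{def:lasso}
Fix $\lambda>0$ and $w\in\R^p_+=[0,\infty)^p$. For symmetric positive definite $M$, the \emph{selected model} is $\Sh(h,M)=\{j\colon\bh_j>0\}$, where
\[
\bh=\argmin_{\beta\in\R^p_+}\;-\beta^Th+\tfrac12\,\beta^TM\beta+\lambda\,\beta^Tw.
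\]
\end{definition}

\section{PSI for HSIC-Lasso}
We now state the results. All proofs are given in full in Appendix~\ref{app}.

\subsection{Asymptotic Pivot}
\begin{theorem}[cf.\ Theorem 9 of \citealp{source}]\label{th:pivot}
Let $H_n\toD H\sim\N(\mu,\Sigma)$, and let the random matrices $M_n$ and $\Shat_n$ converge in probability to the constants $M$ and $\Sigma$. Let $\eta_S$, $A_S$ and $b_S$ be Borel functions that are continuous at $M$. Denote their values at $M_n$ by $\eta_n,A_n,b_n$ and their values at $M$ by $\eta,A,b$. If $\eta^T\Sigma\eta>0$ and
\begin{equation}\label{eq:nondeg}
\Prob(AH<b)>0,
\end{equation}
then, as $n\to\infty$,
\begin{equation}\label{eq:pivot}
T(H_n,\eta_n,A_n,b_n,\Shat_n)\,\big\vert\,\{A_nH_n\le b_n\}\;\toD\;\mathrm{Unif}\,(0,1).
\end{equation}
\end{theorem}

The proof writes $T$ as $G(x)/G(\infty)$, where $x$ is the standardised value of $\eta^Th$ and $G$ accumulates the Gaussian mass of the selected points on a line through $h$.

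The original statement additionally asks for almost sure convergence of $M_n$ and $\Shat_n$, and for independence of $\Shat_n$ from $(H_n,M_n)$. Neither is needed, so $\Sigma$ may be estimated from the data used for selection. The condition $\eta^T\Sigma\eta>0$ is implicit there, as the statistic is otherwise undefined.

Condition \eqref{eq:nondeg} is the precise form of the original assumption that $\{h\colon Ah\le b\}$ has non-empty interior. The two are equivalent when $\Sigma$ is positive definite and no constraint reads $0\le0$, because the interior is then $\{h\colon Ah<b\}$ and $H$ has a positive density. Constraints that read $0\le0$ for every $n$ can be deleted. Theorem~\ref{th:pivot} also allows singular $\Sigma$, and the next result shows that it covers every limit for which the statement is true.

\begin{proposition}\label{prop:sharp}
Let $H\sim\N(\mu,\Sigma)$, and let $\eta,A,b$ satisfy $\eta^T\Sigma\eta>0$ and $\Prob(AH<b)=0$. Then there are sequences and functions with these limits that meet all other assumptions of Theorem~\ref{th:pivot} and for which \eqref{eq:pivot} fails. One can take $\Shat_n=\Sigma$ and $M_n\to M$ almost surely.
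\end{proposition}

In particular, a non-empty interior alone is not sufficient for degenerate limits such as $A=0$, $b=0$.

\begin{remark}
The proof of \citet{source} discards $\bigcup_j\{(AC)_j=0\}$, where the index sets in Definition~\ref{def:T} jump, as a null set. This event does not involve $H$, so in the limit its probability is zero or one. It is one, for example, for HSIC-Lasso with $p\ge2$, $M=\Sigma=\Id$ and $\eta=\e_1$, since $A$ in \eqref{eq:Ab} below is then diagonal and $C=\e_1$. Our proof covers this case without a separate argument.
\end{remark}

\subsection{Selection Event}
To apply the pivot, we describe the selection by affine inequalities. For a model $S\subseteq\{1,\dots,p\}$, list the coordinates in $S$ first and put
\begin{equation}\label{eq:Ab}
A_S(M)=-\frac1\lambda\begin{pmatrix}M_{SS}^{-1}&0\\ M_{S^cS}M_{SS}^{-1}&-\Id\end{pmatrix},\qquad
b_S(M)=\lambda\,A_S(M)\,w.
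\end{equation}

\begin{theorem}[cf.\ Theorem 10 of \citealp{source}]\label{th:event}
In Definition~\ref{def:lasso}, $\Sh=S$ holds if and only if $A_S(M)h\le b_S(M)$, with strict inequality in the first $|S|$ rows. Moreover, $j\in\Sh$ holds if and only if $h_j>\e_j^TM\bh_{-j}+\lambda w_j$, where $\bh_{-j}=\bh-\bh_j\e_j$.
\end{theorem}

As in the original, this is read off from the optimality conditions. The block $-\Id$ is printed there as $\Id$. The case $M=\Id$, in which the lower rows must say $h_{S^c}\le\lambda w_{S^c}$, confirms the sign in \eqref{eq:Ab}.

The threshold for $j\in\Sh$ depends on $h$ through $\bh_{-j}$, so Theorem~\ref{th:pivot} does not apply to it. However, our proof does not use convexity and therefore handles this event as a union of polyhedra. Conditioning on such unions goes back to \citet{lee}; see also \citet{liu}.

\begin{corollary}\label{cor}
Let $H_n,M_n,\Shat_n,\eta_n$ be as in Theorem~\ref{th:pivot}, with $M_n$, $M$ and $\Sigma$ symmetric positive definite and $\eta\ne0$. Let $\F$ be a non-empty family of models. With $z_n,C_n,\sigma_n$ computed from $(H_n,\eta_n,\Shat_n)$ as in Definition~\ref{def:T}, let $T_n^{\F}$ be the distribution function, evaluated at $\eta_n^TH_n$, of $\N(\eta_n^T\mu,\sigma_n^2)$ conditioned on $\{y\colon\Sh(z_n+C_ny,M_n)\in\F\}$, and zero if this is undefined. Then
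\[
T_n^{\F}\,\big\vert\,\{\Sh(H_n,M_n)\in\F\}\;\toD\;\mathrm{Unif}\,(0,1).
\]
\end{corollary}

The family $\F=\{S\}$ gives the truncated Gaussian statistic for the event $\{\Sh=S\}$, and $\F=\{S\colon j\in S\}$ gives a pivot for $\{j\in\Sh\}$.

\section{Discussion and Outlook}
The asymptotic pivot rests on two facts: the estimated target is independent of the remaining data in the Gaussian limit, and the selection indicator is almost surely locally constant. The truncation points are useful for computing the statistic, but their regularity need not be studied. Like the original, Theorem~\ref{th:pivot} concerns a fixed dimension, a finite limiting mean and a selection event of positive limiting probability. It gives no rate of convergence. Rare selection events and growing dimension call for quantitative arguments, such as those of \citet{tian17,tian18}.

\appendix
\section{Proofs}\label{app}

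\subsection{Intermediary Results}
The only results we cite are Slutsky's lemma and the continuous mapping theorem; see Theorems 2.7(v) and 2.3 and Lemma 2.2 of \citet{vdv}.

\begin{lemma}\label{lem:cmt}
Let $X_n\toD X$, and let $Y_n$ converge in probability to a constant $c$. If $g$ is bounded, Borel and almost surely continuous at $(X,c)$, then $\E[g(X_n,Y_n)]\to\E[g(X,c)]$.
\end{lemma}

\subsection{Proof of Theorem \ref{th:pivot}}
For any input $\gamma$ with $\sigma^2>0$, define
\[
x=\frac{\eta^T(h-\mu)}{\sigma},\qquad
\ell(t)=z+C\,(\eta^T\mu+\sigma t),\qquad
G(y)=\int_{-\infty}^{y}\one\{A\ell(t)\le b\}\,\varphi(t)\dd t,
\]
so that $\ell(x)=h$. Suppose $Ah\le b$. The rows of $A\ell(t)\le b$ that do not involve $t$ then hold, and the others say that $\V^-\le\eta^T\mu+\sigma t\le\V^+$. Hence, with $0/0=0$,
\begin{equation}\label{eq:ratio}
T(\gamma)=G(x)/G(\infty)\qquad\text{whenever }Ah\le b.
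\end{equation}
Fix a bounded continuous $f\colon\R\to\R$, and put
\[
g(\gamma)=f(T(\gamma))\,\one\{Ah\le b\},\qquad \Gamma=(H,\eta,A,b,\Sigma).
\]

\paragraph{Step 1: the mean of $g(\Gamma)$.}
At $\gamma=\Gamma$, the pair $(x,z)$ is Gaussian, $x\sim\N(0,1)$, and $\cov(z,\eta^TH)=\Sigma\eta-C\sigma^2=0$. Thus $x$ is independent of $z$, which determines $\ell$ and $G$. By \eqref{eq:ratio} and the substitution $s=G(t)/G(\infty)$,
\[
\E[g(\Gamma)\mid z]=\int_\R f\Big(\frac{G(t)}{G(\infty)}\Big)\dd G(t)=G(\infty)\int_0^1f(s)\dd s,
\]
where all terms vanish if $G(\infty)=0$. The case $f=1$ gives $\E[G(\infty)]=\Prob(AH\le b)$, so
\begin{equation}\label{eq:mean}
\E[g(\Gamma)]=\Prob(AH\le b)\int_0^1f(s)\dd s.
\end{equation}

\paragraph{Step 2: $g$ is almost surely continuous at $\Gamma$.}
Each entry of $b-AH$ is Gaussian and, by \eqref{eq:nondeg}, is not the constant zero. So almost surely no entry vanishes. Fix such a realisation $\gamma$ of $\Gamma$. If an entry is negative, then $g=0$ near $\gamma$.

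Otherwise $Ah<b$ and $\sigma^2>0$ hold near $\gamma$, and there $g=f(G(x)/G(\infty))$. At $\gamma$, each entry of $b-A\ell(t)$ is affine in $t$ and positive at $t=x$. Therefore $G(\infty)>0$, and each entry has at most one zero. For every fixed $t$ other than these zeros and $x$, the indicators $\one\{A\ell(t)\le b\}$ and $\one\{t\le x\}$ are constant near $\gamma$, because $b-A\ell(t)$ and $x$ are continuous in the input. By dominated convergence with bound $\varphi$, both $G(x)$ and $G(\infty)$ are continuous at $\gamma$. Hence so is $g$.

\paragraph{Step 3: conclusion.}
Put $\Gamma_n=(H_n,\eta_n,A_n,b_n,\Shat_n)$. Its last four components converge in probability to $(\eta,A,b,\Sigma)$, so Lemma~\ref{lem:cmt} gives $\E[g(\Gamma_n)]\to\E[g(\Gamma)]$. For $f=1$, this reads $\Prob(A_nH_n\le b_n)\to\Prob(AH\le b)>0$. Dividing and using \eqref{eq:mean}, we obtain
\[
\E\big[f(T(\Gamma_n))\,\big\vert\,A_nH_n\le b_n\big]\to\int_0^1f(s)\dd s
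\]
for every bounded continuous $f$, which is \eqref{eq:pivot}.\qed

\begin{remark}
The limits $M$ and $\Sigma$ are constants, as in the original proof. Random limits can be allowed if $(H_n,M_n,\Shat_n)\toD(H,M,\Sigma)$ jointly, $H\sim\N(\mu,\Sigma)$ given $(M,\Sigma)$, and the continuity and non-degeneracy assumptions hold given almost every value of $(M,\Sigma)$. Steps 1 and 2 then apply conditionally on $(M,\Sigma)$, and Step 3 follows from the continuous mapping theorem.
\end{remark}

\subsection{Proof of Proposition \ref{prop:sharp}}
Take $H_n=H$, $\Shat_n=\Sigma$, $M=\Id$, and the constant functions $\eta_S=\eta$ and $A_S=A$. If $\Prob(AH\le b)=0$, take $M_n=M$ and $b_S=b$. The conditioning event in \eqref{eq:pivot} is then null, so the conditional law is undefined.

Otherwise, since $\Prob(AH<b)=0$, some entry $(b-AH)_j$ vanishes with positive probability. Being Gaussian, it vanishes almost surely. Hence $(AC)_j=\cov((AH)_j,\eta^TH)/\sigma^2=0$, and $b_j$ does not enter the truncation points. Set
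\[
M_n=\big(1+n^{-1}\one\{T(\Gamma)>1/2\}\big)\Id,\qquad b_S(m)=b-(m_{11}-1)\,\e_j .
\]
Then $M_n\to M$ everywhere and $T(\Gamma_n)=T(\Gamma)$. Almost surely, the $j$-th row of $A_nH_n\le b_n$ holds exactly when $T(\Gamma)\le1/2$. So $T(\Gamma_n)\le1/2$ given selection, and \eqref{eq:pivot} fails.\qed

\subsection{Proof of Theorem \ref{th:event}}
Put $v=h-\lambda w$. The objective is strictly convex and coercive, with gradient $u=M\beta-v$. So $\beta\ge0$ is the minimiser if and only if $u^T(\beta'-\beta)\ge0$ for all $\beta'\ge0$. This means that $u\ge0$, and that $u_j=0$ whenever $\beta_j>0$.

The equations $\beta_{S^c}=0$ and $u_S=0$ have the unique solution $\beta_S=M_{SS}^{-1}v_S$, and $\Sh=S$ holds exactly when this solution has $\beta_S>0$ and $u_{S^c}\ge0$. The first claim follows from
\[
\begin{pmatrix}\beta_S\\u_{S^c}\end{pmatrix}
=\begin{pmatrix}M_{SS}^{-1}v_S\\M_{S^cS}M_{SS}^{-1}v_S-v_{S^c}\end{pmatrix}
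=\lambda\big(b_S(M)-A_S(M)h\big).
\]
At the minimiser, $v_j-\e_j^TM\bh_{-j}=M_{jj}\bh_j-u_j$. This is positive if $\bh_j>0$ and non-positive if $\bh_j=0$, which proves the second claim.\qed

\subsection{Proof of Corollary \ref{cor}}
In the proof of Theorem~\ref{th:pivot}, take $\gamma=(h,\eta,M,\Sigma)$ and replace the indicator $\one\{A\,\cdot\le b\}$ by $\one\{\Sh(\cdot,M)\in\F\}$. Then \eqref{eq:ratio} holds by definition, and Step 1 is unchanged.

By Theorem~\ref{th:event}, the new indicator is determined by the signs of the entries of the finitely many vectors $b_S(M)-A_S(M)h$, which are affine in $h$ and continuous in $(h,M)$. Every $A_S(M)$ is invertible and $H$ has a positive density. Hence each model is selected with positive probability, and almost surely none of these entries vanishes at $H$. At such a point the indicator is locally constant, and each entry has at most one zero along $\ell$. These are the only properties used in Steps 2 and 3.\qed

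\end{document}
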